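\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\F{\mathbb F}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\K{\mathcal K}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem 1}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{quest}{Question}

\title[Nilpotency and pseudofinite groups]{Nilpotency and finitely generated pseudofinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that if an ultraproduct of finite groups is elementarily equivalent to a finitely generated group, then almost all of its factors have a nilpotent normal subgroup of bounded index. No assumption is made on the finite groups. As a consequence, Sabbagh's question on the existence of finitely generated pseudofinite groups is equivalent to its special case for finite $p$-groups with $p$ a fixed prime.
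\end{abstract}

\maketitle

\section{Introduction}

An infinite group is called {\em pseudofinite} when it satisfies every first-order sentence that holds in all finite groups. These are exactly the infinite groups which have the same theory as some ultraproduct of finite groups. The familiar examples, such as $(\mathbb Q,+)$ or the Chevalley groups over pseudofinite fields, are not finitely generated, and the following question is due to Sabbagh.

\begin{quest}
Can a pseudofinite group be finitely generated?
\end{quest}

Negative answers are known under various restrictions. Kh\'elif excluded solvable groups, and Ould Houcine and Point \cite{OulPoi} excluded solvable-by-(finite exponent) groups and simple groups. Kh\'elif also dealt with ultraproducts of alternating groups; accounts of his argument by Wilson and by Nies appear in \cite[Sections 2 and 3]{Blog}. Palac\'in \cite{Pal} treated ultraproducts of finite groups of bounded Pr\"ufer rank, and Karhum\"aki \cite{Kar} treated groups of finite centralizer dimension. Most recently, Hempel and Karhum\"aki \cite[Theorem 3.7]{HemKar} excluded the groups $G$ such that both $G$ and its quotient by the radical are $\widetilde{\mathfrak M}_c$-groups, that is, satisfy a uniform chain condition on centralizers up to finite index.

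The purpose of this paper is to determine the shape of the finite groups in a possible example without imposing any such restriction. We prove the following:

\begin{theorema}
Let $G$ be an infinite $d$-generator group which is elementarily equivalent to an ultraproduct $\prod_\U G_i$ of finite groups.
\begin{enumerate}[\rm (1)]
\item There is an integer $m$ such that for almost all $i$ the Frattini subgroup of $G_i$, and hence also its Fitting subgroup, has index at most $m$. Moreover, almost every $G_i$ is generated by $d$ elements and has order divisible by no prime larger than $m$.
\item Some definable normal subgroup of finite index of $G$ is a direct product $\prod_{p\in\pi}D_p$, where $\pi$ is a finite set of primes and $D_p$ is a finitely generated group elementarily equivalent to an ultraproduct of finite $p$-groups.
\end{enumerate}
\end{theorema}

Thus the answer to Sabbagh's question is negative for every family of finite groups whose Fitting subgroups have index tending to infinity, and for every family with trivial Frattini subgroups, such as the semisimple groups or the primitive permutation groups. We do not settle the question in full: {\em the case of finite $p$-groups, for a fixed prime $p$, is left open}. By part (2), it is the only remaining case.

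The theorem of Palac\'in follows in a stronger form, as it is enough to bound the rank of the abelian normal $p$-subgroups, separately for each prime $p$; see Corollary \ref{C:Rank}. Part (1) gives a positive answer to a question of Ould Houcine and Point \cite[Section 3]{OulPoi}, who asked whether a $d$-generator pseudofinite group is a model of the theory of $d$-generator finite groups. In Corollary \ref{C:Mc} we show that there is no finitely generated pseudofinite $\widetilde{\mathfrak M}_c$-group, which answers the last question of \cite[Section 3]{HemKar}.

The starting point of the proof is an idea of Kh\'elif: if the distance in an infinite Schreier graph is definable, then it attains a maximum, which is absurd. His argument compares the sizes of finite sets by means of the high transitivity of the alternating groups. In Section \ref{S:Dist} we remove the need for high transitivity, allow families of finite Schreier graphs, and obtain a version for modules. In Section \ref{S:Proof} we find the required configurations in the socle of $G_i/R(G_i)$ and in the actions of $G_i$ on its chief factors. The proof uses the Classification of Finite Simple Groups.

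\section{Preliminaries on finite and pseudofinite groups}

Throughout, $G$ is an infinite finitely generated group elementarily equivalent to an ultraproduct $\prod_\U G_i$ of finite groups. The ultraproduct is infinite and hence $\aleph_1$-saturated, so we may regard $G$ as an elementary subgroup of it. Elements of $G$ are identified with representatives in the groups $G_i$, and {\em almost all} refers to $\U$. Groups act on the right.

Definable sets may involve parameters, and we freely use quotients by definable equivalence relations. Objects attached to the groups $G_i$ are {\em uniformly definable}, or {\em uniformly interpretable}, if they are given by instances of finitely many formulas which depend neither on $i$ nor on the choices made in $G_i$. Adding parameters, finitely many formulas can always be merged into one. A {\em definable family} consists of the instances of a formula whose parameters range over a definable set. By \L o\'s's Theorem:
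\begin{equation}\tag{Max}
\begin{minipage}{0.8\textwidth}
Every non-empty definable family of sets in $G$ has a member which is maximal under inclusion.
\end{minipage}
\end{equation}

The next fact is \cite[Proposition 3.12]{OulPoi}. It rests on the work of Nikolov and Segal \cite{NikSeg1,NikSeg2} and on the solution of the restricted Burnside problem.

\begin{fact}\label{F:Verbal}
For each $n\ge 1$, the term $G^{(n)}$ of the derived series and the subgroup $G^n$ generated by the $n$th powers have finite index in $G$. Each of them consists of the products of boundedly many values of the corresponding word.
\end{fact}

In particular $G$ is not solvable. A subgroup $K$ of finite index contains some $G^n$, so it is definable. We write $K_i$ for the corresponding subgroup of $G_i$. Then $K$ is a finitely generated elementary subgroup of $\prod_\U K_i$, the formula defining $K^{(n)}$ defines $K_i^{(n)}$ for almost all $i$, and $G/K\cong G_i/K_i$ for almost all $i$ when $K$ is normal.

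\begin{fact}[Wilson \cite{WilRad}]\label{F:Radical}
A single formula $\phi_s(x)$ defines the solvable radical $R(H)$ in every finite group $H$.
\end{fact}

We also need the following properties of finite simple groups. For the last two, see \cite{LOST} and \cite{LawLie} respectively.

\begin{fact}\label{F:Simple}
Let $T$ be a finite non-abelian simple group. Then $T$ is generated by two elements, ${\rm Out}(T)$ is solvable of derived length at most three, and every element of $T$ is a commutator. If $T$ is of Lie type and $1\ne w\in T$, then every element of $T$ is a product of conjugates of $w^{\pm1}$ whose number is bounded in terms of the Lie rank.
\end{fact}

Let $s_{2m}$ be the standard polynomial of degree $2m$. By the Amitsur--Levitzki Theorem, it is an identity of the ring of $m\times m$ matrices over any commutative ring.

\begin{lemma}\label{L:PI}
Let $\Gamma$ be a subgroup of finite index of $G$ such that almost every $\Gamma_i$ is solvable. For each $m$ there is an integer $n$ with the following properties.
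\begin{enumerate}[\rm (1)]
\item The group $\Gamma^{(n)}$ acts trivially on every $\Gamma$-module annihilated by all the elements $s_{2m}(g_1,\ldots,g_{2m})$ with $g_1,\ldots,g_{2m}\in\Gamma$.
\item Given a uniformly interpretable family of $\Gamma_i$-modules, for almost all $i$ the group $\Gamma_i^{(n)}$ acts trivially on each member which is generated by $m$ elements as an abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the quotient of $\mathbb Z\Gamma$ by the ideal generated by the elements in (1). As $s_{2m}$ is multilinear, it is an identity of the finitely generated ring $R$. Hence the Jacobson radical $J$ of $R$ is nil \cite{AmiPro}, and therefore nilpotent by Braun's Theorem \cite{Bra}. By Kaplansky's Theorem, a primitive quotient of $R$ is a central simple algebra of degree at most $m$. Its center is a finitely generated ring by the Artin--Tate Lemma, so the quotient is a ring of matrices of size at most $m$ over a finite field.

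The finite quotients of $\Gamma$ are solvable, and solvable linear groups of degree at most $m$ have bounded derived length by Zassenhaus's Theorem. So some term of the derived series of $\Gamma$ maps into the nilpotent group $1+J$. This proves (1).

The endomorphism ring of an $m$-generator abelian group is a quotient of a subring of $M_m(\mathbb Z)$, and so it satisfies $s_{2m}$. For a definable family of modules, (1) is a first-order statement. Hence (2) follows by \L o\'s's Theorem.
\end{proof}

Arbitrary chief factors of finite groups need not be accessible to first-order formulas. The next lemma provides enough accessible ones.

\begin{lemma}\label{L:Chief}
Let $H$ be a finite solvable group. Let $D$ be the intersection of the subgroups $C_H(V)$, where $V$ ranges over the minimal normal subgroups of the groups $H/C_H(y^H)$ with $y\in H$. Then $D$ is nilpotent.
\end{lemma}

\begin{proof}
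Suppose not. Let $F$ be the Fitting subgroup of $D$ and let $L/F$ be a minimal normal subgroup of $D/F$, say a $q$-group. Since $L$ is not nilpotent, some $q$-element $y$ of $L$ does not centralize $O_{q'}(F)$. Choose $P\le O_{q'}(F)$ minimal subject to being normal in $H$ and not centralized by $y$, and put $M=C_H(y^H)$. Every normal subgroup of $H$ properly contained in $P$ lies in $M$, so $PM/M$ is a minimal normal subgroup of $H/M$. As $y\in D$, it centralizes both $P/(P\cap M)$ and $P\cap M$. By coprime action it centralizes $P$, a contradiction.
\end{proof}

The last lemma of this section is a standard argument, going back to P.~Hall.

\begin{lemma}\label{L:Class2}
Let $F$ be a nilpotent normal subgroup of a finite group $H$, and assume that $F$ centralizes all abelian normal subgroups of $H$. Then $F$ has class at most two and $F/Z(F)$ has squarefree exponent.
\end{lemma}

\begin{proof}
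If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and not central in $F$. So the class is at most two. Let $Q$ be a Sylow $q$-subgroup of $F$ and let $q^e$ be the exponent of $Q'$. If $e\ge2$, then the $q^{e-1}$th powers of the elements of $Q$ commute pairwise. They are then central in $Q$, which forces the exponent of $Q'$ to divide $q^{e-1}$. Hence $e\le1$, and the $q$th powers are central in $Q$.
\end{proof}

\section{Definable distances}\label{S:Dist}

In this section $\Gamma$ is a subgroup of finite index of $G$, and definability refers to $G$ or to the groups $G_i$. We fix a finite generating set $S$ of $\Gamma$ with $1\in S=S^{-1}$, and we write $|x|$ for the word length of $x\in\Gamma$.

A {\em ruler} is a bounded function $f:\Gamma\to\mathbb N$ such that $f(1)=0$ and $|f(xs)-f(x)|\le1$ for all $x\in\Gamma$ and $s\in S$. Its {\em length} is its largest value. A family $(f_j)_{j\in J}$ of rulers is {\em definable} if $J$ is a definable set and the relation $f_j(x)\le f_j(y)$ on triples $(j,x,y)$ is definable. Notice that we do not ask for any way of comparing different rulers.

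\begin{lemma}\label{L:Ruler}
Let $(f_j)_{j\in J}$ be a definable family of rulers, of lengths $r_j$. Suppose that for each $n$ all the rulers $f_j$ with $r_j\le n$ factor through a common finite quotient of $\Gamma$. Then the lengths $r_j$ are bounded.
\end{lemma}

\begin{proof}
For $x,y\in\Gamma$, set
$$
J(x,y)=\{j\in J \,:\, f_j(z)\le f_j(x) \text{ and } f_j(zy)=r_j \text{ for some } z\in\Gamma\}.
$$
These sets form a definable family, and $r_j\le|x|+|y|$ for all $j\in J(x,y)$. By (Max), choose $x,y$ with $J(x,y)$ maximal, and put $n=|x|+|y|$. Let $K$ be a normal subgroup of finite index $c$ in $\Gamma$ such that the rulers of length at most $n$ factor through $\Gamma/K$. For $x'\in xK$ and $y'\in yK$ we have $J(x,y)\subseteq J(x',y')$, and so equality holds.

Suppose that $r_j\ge2c$, and pick $w$ with $f_j(w)=r_j$. Each coset of $K$ contains an element of length at most $c$. So there are $u,z$ of length at most $c$ such that $x'=wu\in xK$ and $y'=z^{-1}w\in yK$. Then
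$$
f_j(z)\le c\le r_j-c\le f_j(x') \quad\text{and}\quad f_j(zy')=r_j.
$$
Thus $j\in J(x',y')=J(x,y)$ and $r_j\le n$. Hence every $r_j$ is at most $\max\{2c,n\}$.
\end{proof}

Our rulers arise as follows. Let $\Omega$ be an interpretable transitive $\Gamma$-set with a base point $o$. Let $\cl$ be a closure operator on the subsets of $\Omega$ which commutes with the action, and such that $\cl(X)$ is uniformly definable from $X$. It will be either the identity or a version of the linear span. Put
$$
B_k=\cl(oS^k), \quad\text{so that}\quad B_{k+1}=\cl(B_kS) \quad\text{and}\quad \Omega=\bigcup_k B_k.
$$
We say that a formula $\theta(\omega,\bar y,\bar z)$ {\em lists} $B_0,\ldots,B_n$ if, for some value of $\bar z$, the non-empty sets $\theta(\Omega,\bar y,\bar z)$ obtained as $\bar y$ varies are exactly $B_0,\ldots,B_n$.

\begin{lemma}\label{L:List}
Fix a formula $\theta$. Among $B_0$ and the sets $B_n$ such that $\theta$ lists $B_0,\ldots,B_n$ there is a largest one. If $r$ is the least index of this set, then
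$$
f(x)=\min\big(\{r\}\cup\{k: ox\in B_k\}\big)
$$
is a ruler of length $r$. When $(\Omega,o,\cl)$ ranges over a definable family, these rulers form a definable family.
\end{lemma}

\begin{proof}
Consider the following first-order condition on the family given by $\bar z$: it is non-empty, all its members contain $B_0$, and every member $B\ne B_0$ has a {\em predecessor}, that is, a member $B'\subsetneq B$ with $B=\cl(B'S)$. The families $\{B_0,\ldots,B_n\}$ satisfy it.

Conversely, suppose that the condition holds and that some member $B$ is none of the sets $B_k$. Then the same is true of its predecessors, so we can take predecessors indefinitely. It follows that $B$ contains every $B_k$, that is, $B=\Omega$. The same argument applies to a predecessor of $B$, a contradiction. So the family is an initial segment of the chain $B_0\subseteq B_1\subseteq\cdots$, and it is finite by (Max).

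Therefore $B_0$ and the members of all listed families form a definable family, uniformly in $(\Omega,o,\cl)$. By (Max) it equals $\{B_0,\ldots,B_r\}$ for some $r$. The function $f$ is a ruler because $B_kS\subseteq B_{k+1}$. Finally, $f(x)\le f(y)$ if and only if each member of this family other than $B_r$ which contains $oy$ also contains $ox$.
\end{proof}

To list many balls we need to define binary relations, whereas the groups will only provide us with subsets. The following lemma closes this gap using nothing more than transitivity.

\begin{lemma}\label{L:Coding}
There is a formula $\psi$ such that for every $n\ge1$ and every non-decreasing function $\beta:\mathbb N\to\mathbb N$ there is an integer $m$ with the following property. Let $H$ be a finite group acting transitively on a linearly ordered set $\Omega$ with $|\Omega|\ge m$. Let $\I$ be a non-empty family of subsets of $\Omega$, closed under taking subsets. Suppose that for each $X\in\I$, all but at most $\beta(|X|)$ points $\omega$ satisfy $\omega\notin X$ and $X\cup\{\omega\}\in\I$.

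Then every map $h:Y\to Y$ with $Y\in\I$ and $|Y|\le n$ is defined by an instance of $\psi$ in the structure $(H,\Omega,\I)$, equipped with the action, the order and the membership relation.
\end{lemma}

The order is not assumed to be invariant under $H$.

\begin{proof}
We may assume that $H$ acts faithfully, and then the order of $\Omega$ induces a definable lexicographic order on $H$. Put $N=2n(n^2+2\beta(n))+1$. If $\Omega$ is large enough, we can cut it into intervals $I_1<\cdots<I_N$ such that
$$
\frac{|\Omega|}{2N}\le|I_l|\le\frac{2|\Omega|}{N}
$$
and the first points of $I_2,\ldots,I_N$ form a member of $\I$. Indeed, start with nearly equal intervals and move each cut by at most $\beta(N)$ places. This partition is definable from one parameter.

{\em Step 1. Every map $\varphi$ from the set of these intervals to itself is definable by a fixed formula.} We identify $I_l$ with $l$. For independent uniformly random elements $g_1,\ldots,g_N$ of $H$, the expected size of $\bigcap_l I_lg_l^{-1}$ is at least $(2N)^{-N}|\Omega|$. So, if $\Omega$ is large enough, there is a set $X\in\I$ with $N(\beta(N)+1)$ elements which has a translate inside each interval. Let $t_l$ be the least element of $H$ with $Xt_l\subseteq I_l$. The map $I_l\mapsto t_l$ is definable. Cut $X$ into consecutive blocks $X_1<\cdots<X_N$ of size $\beta(N)+1$. This partition is also definable, since the first points of the blocks form a member of $\I$.

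Given $\varphi$, choose successively points $z_l\in X_{\varphi(l)}t_l$ so that $Z_\varphi=\{z_1,\ldots,z_N\}$ belongs to $\I$. Then $z_l$ is the only point of $Z_\varphi$ in $I_l$, and $X_{\varphi(l)}$ is the block containing $z_lt_l^{-1}$. Thus $Z_\varphi$ defines the map $I_l\mapsto X_{\varphi(l)}$. Together with $Z_{\rm id}$, it defines $\varphi$.

{\em Step 2.} Write $Y=\{y_1,\ldots,y_{n'}\}$ with $n'\le n$. We construct pairwise disjoint sets $U_1,\ldots,U_{n'}$, each of which is a union of at most $n$ intervals and contains a translate of $Y$. Writing $u_k$ for the least element of $H$ with $Yu_k\subseteq U_k$, we also require that
$$
P=\{y_ku_k: k\le n'\} \quad\text{and}\quad Q=\{h(y_k)u_k: k\le n'\}
$$
belong to $\I$. At stage $k$, call an interval {\em forbidden} if it lies in an earlier set $U_{k'}$, or if it contains a point which cannot be added to the part of $P$ or of $Q$ constructed so far. At most $n^2+2\beta(n)$ intervals are forbidden. So a random translate of $Y$ meets a forbidden interval with probability at most $2n(n^2+2\beta(n))/N<1$. Take a translate which meets none, and let $U_k$ be the union of the intervals that it meets. Since $Yu_k\subseteq U_k$, both requirements are preserved.

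The sets $U_k$ are the fibers meeting $P$ of a suitable map on the set of intervals. By Step 1 they form a definable family, and the map $U_k\mapsto u_k$ is definable. Each $U_k$ contains exactly one point of $P$ and one point of $Q$. Hence, for $y,y'\in Y$, we have $h(y)=y'$ if and only if $yu_k\in P$ and $y'u_k\in Q$ for some $k$. The resulting formula does not depend on $n$ or $\beta$.
\end{proof}

We next describe, in first-order terms, a vector space together with all the linearly independent subsets of an orbit of linear forms. Let $A$ be a $\Gamma$-module and let $\chi$ be a homomorphism from $A$ onto a non-trivial abelian group $C$. Let $\Omega$ be the orbit of $\chi$ in ${\rm Hom}(A,C)$, with base point $\chi$. For $X\subseteq\Omega$, put
$$
X^\perp=\bigcap_{\omega\in X}\ker\omega \quad\text{and}\quad \cl(X)=\{\omega\in\Omega: X^\perp\le\ker\omega\}.
$$
A {\em frame} consists of such data and a family $\I$ of subsets of $\Omega$ satisfying:
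\begin{enumerate}[(F1)]
\item $\emptyset\in\I$, and $X\cup\{\omega\}\in\I$ whenever $X\in\I$ and $\omega\in\Omega\setminus\cl(X)$.
\item If $\omega\in X\in\I$, then $\omega$ maps $(X\setminus\{\omega\})^\perp$ onto $C$.
\item If $X\in\I$ and $\cl(X)=\Omega$, then the endomorphisms of $C$ given by
$$
\omega(a)\mapsto\omega'(a) \quad\text{for } a\in(X\setminus\{\omega\})^\perp,
$$
where $\omega\in X$ and $\omega'\in\Omega$, commute with each other.
\end{enumerate}
The maps in (F3) are well defined because $X^\perp=\Omega^\perp$. By (F1) and (F2), every finite subset $X$ of a member of $\I$ belongs to $\I$, and evaluation gives an isomorphism $A/X^\perp\cong C^X$. The {\em rank} of the frame is the least size, possibly infinite, of a set $X\in\I$ with $\cl(X)=\Omega$. Frames for $\Gamma_i$ are defined in the same way.

\begin{prop}\label{P:Frames}
Consider a uniformly interpretable family of frames for the groups $\Gamma_i$. Assume either that $|C|=2$ in all of them, or that almost every $\Gamma_i$ is solvable. Then $\Gamma$ has a normal subgroup $K$ of finite index such that, for almost all $i$, the group $K_i$ acts trivially on $\Omega$ in every frame of the family.
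\end{prop}

\begin{proof}
Enlarge the family by allowing all parameters for which the given formulas interpret a frame, with $|C|=2$ in the first case. This is a first-order condition. So we obtain a definable family of frames in $G$, and it suffices to find a subgroup $K$ which acts trivially on $\Omega$ in all of these.

{\em Claim. There is a formula $\theta$ such that for each $n$ there is an integer $m(n)$ with the following property: in every frame of the family of rank greater than $m(n)$, the sets $B_0,\ldots,B_n$ are distinct and listed by $\theta$.}

For given $\theta$, $n$ and $m(n)$ this is a first-order statement, so we may check it in almost all $G_i$. In $G$, any non-empty $S$-invariant set of the form $\cl(X)$ with $X\in\I$ equals $\Omega$, since $S$ generates $\Gamma$. Hence the same holds in almost all $G_i$. Fix such an index $i$ and a frame in $G_i$ of rank greater than $c=|S|^n$.

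Put $T_0=\{\chi\}$. Obtain $T_{k+1}$ from $T_k$ by adding elements of $T_kS$ one at a time, each outside the closure of the set built so far, for as long as possible. Then $T_k\in\I$, $\cl(T_k)=B_k$ and $|T_k|\le|S|^k$. The sequence stabilizes at a set $T\in\I$ whose closure is $S$-invariant, and so equals $\Omega$. Since $|T|>c$, the sets $B_0,\ldots,B_n$ are distinct.

Order $T_n$ linearly so that each $T_k$ with $k\le n$ is an initial segment, and let $h:T_n\to T_n$ be the predecessor map, with $h(\chi)=\chi$. It suffices to define $h$ uniformly. Indeed, the last elements of $T_0,\ldots,T_n$ form a member of $\I$, and $T_k$ is the smallest subset of $T_n$ which contains its last element and is closed under $h$. We then list the closures of these sets.

Suppose first that $|C|\ge c$. Choose $b\in A$ such that $t\mapsto t(b)$ is injective on $T_n$, and $a\in A$ such that $t(a)=h(t)(b)$ for all $t\in T_n$. Then $a$ and $b$ define $h$.

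Suppose now that $|C|<c$. Write each $t\in T_{k+1}\setminus T_k$ in one way as $t's$ with $t'\in T_k$ and $s\in S$, and call $t'$ the parent and $s$ the label of $t$. This makes $T$ into a rooted tree in which the children of a vertex have distinct labels. The tree is definable from $|S|$ subsets of $T$, one for each label. Since we can quantify over all subsets of $T$, the ancestor relation is definable. Hence so is the depth-first linear order on $T$ given by a fixed order on $S$.

As $|T|>|C|$, there is some $a\in A$ for which $t\mapsto t(a)$ maps $T$ onto $C$. Order the elements of $C$ by their first occurrences. We then obtain definable lexicographic orders, first on $A/\Omega^\perp\cong C^T$ and then on $\Omega$, which consists of maps from $A/\Omega^\perp$ to $C$. For $X\in\I$, the elements of $\cl(X)$ factor through $A/X^\perp\cong C^X$, so there are at most $\beta(|X|)$ of them, where $\beta(k)=c^{c^k}$. The size of $\Omega$ is at least the rank. So Lemma \ref{L:Coding} defines $h$ once the rank is large enough in terms of $n$. The formulas used do not depend on $n$, and the claim is proved.

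We return to $G$. For each $m$, some normal subgroup of finite index of $\Gamma$ acts trivially on $\Omega$ in all frames of rank at most $m$. If $|C|=2$, this is because $|\Omega|\le2^m$ and $\Gamma$ has only finitely many subgroups of each index. In the solvable case, (F3) shows that $\Gamma$ acts on $A/\Omega^\perp\cong C^X$, where $|X|\le m$, by matrices over a commutative subring of ${\rm End}(C)$. So Lemma \ref{L:PI}(1) applies.

Now consider the definable family of rulers given by $\theta$ and Lemma \ref{L:List}. By the claim, a ruler of length less than $n$ comes from a frame of rank at most $m(n)$. By the previous paragraph, the hypothesis of Lemma \ref{L:Ruler} holds. Hence the lengths are bounded, and so are the ranks. The previous paragraph now provides $K$.
\end{proof}

We shall use the proposition in the following two forms.

\begin{cor}\label{C:Frames}
In each of the following situations, $\Gamma$ has a normal subgroup $K$ of finite index such that, for almost all $i$, the group $K_i$ acts trivially on all the sets $\Omega$ in question. In particular, these sets have bounded size.
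\begin{enumerate}[\rm (1)]
\item The sets $\Omega$ are uniformly interpretable transitive $\Gamma_i$-sets, and all their subsets are uniformly definable.
\item Almost every $\Gamma_i$ is solvable, and $\Omega$ is the orbit of a homomorphism $\chi$ from an $\F_q\Gamma_i$-module $A$ onto a group $C$ of prime order $q$. Here $q$ may vary, $(A,C,\chi)$ is uniformly interpretable, and all linearly independent subsets of $\Omega$ are uniformly definable.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), let $A$ be the group of all subsets of $\Omega$ under symmetric difference, and let $\chi:A\to\F_2$ be evaluation at a point. Identify $\Omega$ with the orbit of $\chi$, and let $\I$ consist of all its subsets. In (2), let $\I$ be the family of linearly independent subsets of $\Omega$. It is uniformly definable, as linear independence is expressed by (F2). In both cases we obtain frames, and Proposition \ref{P:Frames} applies.
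\end{proof}

\section{Proof of the Theorem}\label{S:Proof}

We begin with finite simple groups of large rank. For the basic properties of classical groups used below, see \cite[Chapter 2 and Section 4.1]{KleLie}.

\begin{lemma}\label{L:Classical}
There are formulas $\nu(x)$ and $\psi$ such that the following holds for each $k$. Let $T$ be an alternating group or a finite simple classical group whose degree or dimension is large enough in terms of $k$. Then $\nu(T)\ne\emptyset$, and for each $u\in\nu(T)$ we have $u\ne1$ and every non-empty subset of $u^T\times u^T$ with at most $k$ elements is defined by an instance of $\psi$.
\end{lemma}

\begin{proof}
Suppose first that $T=L/Z(L)$, where $L$ is ${\rm SL}(V)$, ${\rm SU}(V)$, ${\rm Sp}(V)$ or $\Omega(V)$. We may assume that the sesquilinear form, if there is one, is non-degenerate. A {\em splitting} is a decomposition $V=U\oplus U'$, which is required to be orthogonal if there is a form. Let $L(U)$ consist of the elements of $L$ which preserve $U$ and fix $U'$ pointwise. If $\dim U\ge10$, then $L(U)$ is a quasisimple classical group, generated by two elements and absolutely irreducible on $U$. An element which centralizes it preserves $U$ and $U'$, and it acts on $U$ as a scalar. Note also that an element which centralizes a perfect subgroup modulo scalars centralizes it.

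Call $\dim[V,x]$ the {\em size} of $x\in L$. If $\dim V$ is large in terms of $b$, then:
\begin{equation}\tag{$*$}
\begin{minipage}{0.8\textwidth}
Elements $x_1,\ldots,x_l$ of total size at most $b$ lie in a common subgroup $L(U)$ with $2b\le\dim U\le2b+1$.
\end{minipage}
\end{equation}
Indeed, put $W=\sum_j[V,x_j]$. If there is a form, take a non-degenerate subspace $U\supseteq W$ of the required dimension. Otherwise, take a subspace $U'$ of $\bigcap_jC_V(x_j)$ which has codimension $2b$ in $V$ and meets $W$ trivially, and a complement $U\supseteq W$.

Fix a non-central commutator $u_0$ in a subgroup $L(U_0)$ with $\dim U_0\in\{10,11\}$. Given a non-central $w\in L$, there is a conjugate $t$ of $u_0$ such that $[w,t]\ne1$, and $[w,t]$ has size at most $22$. By $(*)$, both $[w,t]$ and $L(U_0)$ lie in some $L(U)$ with $88\le\dim U\le89$, and $[w,t]$ is not central in $L(U)$. By Fact \ref{F:Simple}, each element of $L(U)$ is, modulo the center, a product of boundedly many conjugates of $[w,t]^{\pm1}$. So each commutator of $L(U)$ is exactly such a product, with a larger bound. Hence $u_0$ is a product of at most $c$ conjugates of $w^{\pm1}$, for an absolute constant $c$.

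Let $\nu(x)$ say that $x\ne1$ and that, for every $w\ne1$, the element $x$ is a product of at most $c$ conjugates of $w^{\pm1}$. The image of $u_0$ in $T$ satisfies $\nu$. Taking $w$ to be this image, we see that every solution of $\nu$ lifts to an element $u\in L$ of size at most $s=11c$.

Now let $(a_1,b_1),\ldots,(a_k,b_k)$ be pairs of conjugates of $u$ in $L$. Allowing repetitions, we may assume that $k\ge5$. By $(*)$, they lie in a subgroup $L(U)$ such that $\dim U$ is greater than $2s$ and bounded in terms of $k$. If $\dim V$ is large enough, then $U'$ has a summand which is a sum of $k-1$ copies of $U$, orthogonal and isometric if there is a form. So we can write
$$
V=(U\otimes\F^k)\oplus V', \qquad U=U\otimes e_1,
$$
where $\F$ is the field of scalars and $U'$ is the sum of $V'$ and the spaces $U\otimes e_l$ with $l\ge 2$. Even permutations of $e_1,\ldots,e_k$ induce elements of $L$, because ${\rm Alt}(k)$ is perfect. Let $\Delta$ be the diagonal copy of $L(U)$. Let $a$ and $b$ act as $a_l$ and $b_l$ on $U\otimes e_l$ for each $l$, and trivially on $V'$. All these elements belong to $L$.

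Let $\psi(x,y)$ express in $T$ that $x$ and $y$ are conjugates of $u$ centralizing $L(U')$, and that for some $t$ centralizing $\Delta$ both $a^tx^{-1}$ and $b^ty^{-1}$ centralize $L(U)$. The parameters are $u,a,b$ and two generators for each of $L(U)$, $L(U')$ and $\Delta$. The pair $(a_l,b_l)$ satisfies $\psi$, as witnessed by an even permutation sending $e_l$ to $e_1$.

Conversely, let $(x,y)$ satisfy $\psi$ with witness $t$, and lift $x,y$ to conjugates of $u$ in $L$. They act as scalars on $U'$, and hence trivially as $\dim U'>s$; so they lie in $L(U)$. By Schur's Lemma, $t$ acts on $U\otimes\F^k$ as $1\otimes\tau$ for some $\tau$. Put $v=e_1\tau^{-1}$. As $a^t$ acts on $U$ as $\lambda x$ for some scalar $\lambda$, we have
$$
(w\otimes v)a=\lambda\,(wx\otimes v) \quad\text{for all } w\in U.
$$
Choose $l$ such that the $l$th coordinate of $v$ is non-zero. Then $a_l=\lambda x$ on $U$. Since $\dim U>2s$, the elements $a_l$ and $x$ have a common non-zero fixed vector in $U$. So $\lambda=1$ and $x=a_l$. The same argument gives $y=b_l$, with the same $l$.

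For $T={\rm Alt}(V)$ the proof is the same, without scalars. A splitting is a partition, $L(U)={\rm Alt}(U)$, the size of an element is the size of its support, and $u_0$ is a $3$-cycle. The space $U\otimes\F^k$ is replaced by $U\times\{1,\ldots,k\}$, on which an element centralizing $\Delta$ acts by permuting the second coordinate.
\end{proof}

The next lemma is known for alternating groups \cite{Blog}, and for groups of bounded Lie rank; compare \cite{OulPoi,Pal}.

\begin{lemma}\label{L:Simple}
No infinite finitely generated group is elementarily equivalent to an ultraproduct of finite non-abelian simple groups.
\end{lemma}

\begin{proof}
Suppose that all $G_i$ are non-abelian simple. By the remarks following Fact \ref{F:Verbal}, the group $G$ has no proper subgroup of finite index. If almost all $G_i$ are linear of some fixed degree, then $G$ is linear and hence residually finite by Malcev's Theorem, a contradiction.

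Otherwise, by the Classification, almost all $G_i$ are alternating or classical groups whose degree or dimension tends to infinity along $\U$. By Lemma \ref{L:Classical} and \L o\'s's Theorem, there is a non-trivial conjugacy class $\Omega$ of $G$ such that every non-empty finite subset of $\Omega\times\Omega$ is defined by an instance of $\psi$. The class $\Omega$ is infinite, since $G$ has trivial center. Take $\Gamma=G$ and let $\cl$ be the identity. The balls $B_k$ are finite and strictly increasing. Choosing distinct points $\omega_0,\ldots,\omega_n$, the relation $\bigcup_{k\le n}B_k\times\{\omega_k\}$ shows that $\psi$ lists $B_0,\ldots,B_n$ for every $n$. This contradicts Lemma \ref{L:List}.
\end{proof}

For the solvable case we need a remark on alternating forms.

\begin{lemma}\label{L:Symplectic}
Let $M$ be a finite abelian group of squarefree exponent, equipped with a non-degenerate alternating form with values in a cyclic group. If the maximal isotropic subgroups of $M$ are uniformly definable, then so are all subgroups of $M$ and all linearly independent subsets of its Sylow subgroups.
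\end{lemma}

\begin{proof}
The Sylow subgroups of $M$ are mutually orthogonal symplectic spaces over prime fields. In a symplectic space, each subspace is a sum of two isotropic subspaces, and each isotropic subspace is an intersection of two maximal ones. So every subgroup of $M$ has the form $(L_1\cap L_2)+(L_3\cap L_4)$ with the $L_j$ maximal isotropic.

Let $e_1,\ldots,e_k$ be linearly independent in a Sylow subgroup $A$, and let $U$ be their span. Splitting the set into two parts, we may assume that $2k\le\dim A$. Choose a subspace $U'$ of dimension $k$ with $U\cap U'=0$. A linear map $\alpha$ from one of these spaces to the other is definable from the subgroup of all elements $u+\alpha(u)$. Composing two such maps, every endomorphism of $U$ is uniformly definable.

Put $e_0=e_{k+1}=0$, and consider the endomorphisms $\sigma:e_l\mapsto e_{l-1}$ and $\sigma':e_l\mapsto e_{l+1}$. Their invariant subspaces are the spaces $\langle e_1,\ldots,e_l\rangle$ and $\langle e_{l+1},\ldots,e_k\rangle$ respectively. So the partial sums $p_l=e_1+\cdots+e_l$ are the non-zero projections of $p_k$ to a $\sigma$-invariant subspace along a $\sigma'$-invariant complement. Thus they form a uniformly definable set, and so do the vectors $e_l=p_l-\sigma(p_l)$.
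\end{proof}

Theorem 1 will be deduced from the following result.

\begin{prop}\label{P:Main}
The group $G$ has a normal subgroup $N$ of finite index such that almost every $N_i$ is nilpotent.
\end{prop}

\begin{proof}
We treat separately the quotient $G/\phi_s(G)$ and the subgroup $\phi_s(G)$.

\medskip
{\em First part (The semisimple case).} We show that $G/\phi_s(G)$ is finite. Suppose not. By Fact \ref{F:Radical}, after passing to this quotient we may assume that $R(G_i)=1$ for all $i$.

The components of $H=G_i$, that is, the simple factors of its socle, form a uniformly definable family. This is essentially due to Wilson \cite{WilComp}, and we include a short argument. Let $T=\langle a,b\rangle$ be a component and put $E=C_H(C_H(a,b))$. The group $E$ centralizes the other components, so it normalizes $T$. As the socle has trivial centralizer, $T\le E\le{\rm Aut}(T)$. By Fact \ref{F:Simple}, $T$ is then the set of values in $E$ of the third derived word. Among the sets obtained in this way from arbitrary pairs $(a,b)$, consider the non-trivial subgroups which commute with all their other conjugates. These are subnormal, so each of them contains a component. Hence the components are exactly the minimal ones.

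Every set of components has the form $\{T:[T,x]\ne1\}$ for some $x$ in the socle. Apply Corollary \ref{C:Frames}(1) to the orbits of $G_i$ on its components. We obtain a normal subgroup $K$ of finite index such that almost every $K_i$ normalizes all the components of $G_i$. By Fact \ref{F:Simple}, the group $K_i^{(3)}$ induces inner automorphisms on each of them, so it is a normal subgroup of the socle. Replacing $G$ by $K^{(3)}$, we may assume that each $G_i$ is a direct product of non-abelian simple groups.

We now argue as in the Feferman--Vaught Theorem. Let $\mathcal T$ be the family of subgroups of $G$ given by the formula for components. Each $T\in\mathcal T$ is a direct factor of $G$ and a model of the theory of finite non-abelian simple groups. The projections $x\mapsto x_T$ are uniformly definable and separate the elements of $G$. For each formula $\varphi(z,\bar y)$, the following statement is first-order and holds in every $G_i$, hence in $G$: for all $\bar y$ there is an $x$ such that, for every $T\in\mathcal T$,
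$$
T\models\exists z\,\varphi(z,\bar y_T) \quad\text{implies}\quad T\models\varphi(x_T,\bar y_T).
$$
By the Tarski--Vaught test, the image of $G$ in any ultraproduct of the family $\mathcal T$ is an elementary subgroup. If the orders of the members of $\mathcal T$ were not bounded by an integer, some such ultraproduct would be infinite, and the image of $G$ would contradict Lemma \ref{L:Simple}. So they are bounded. Being finitely generated, $G$ has only finitely many normal subgroups of each index. Hence $G$ is finite, a contradiction.

\medskip
{\em Second part (The solvable-like case).} By the first part we may replace $G$ by $\phi_s(G)$, taking a normal core at the end. So we assume that each $G_i$ is solvable.

Let $H=G_i$, let $y\in H$, and let $V$ be a minimal normal subgroup of $H/C_H(y^H)$. Put $\bar H=H/C_H(V)$. Then $V$ is a faithful irreducible $\F_p\bar H$-module for some prime $p$. Since $C_H(V)=C_H(v^H)$ for any non-zero $v\in V$, the group $\bar H$ is uniformly interpretable. We do not claim that $V$ is. However, $V$ is a submodule of the uniformly interpretable $\bar H$-module
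$$
W=Z\big(C_H(V)/C_H(y^H)\big),
$$
so its vectors can be used as parameters and their stabilizers are uniformly definable. By Lemma \ref{L:Chief} and Fact \ref{F:Verbal}, it is enough to find a normal subgroup $N$ of finite index such that almost every $N_i$ centralizes all these modules $V$.

\smallskip
{\em Step 1. For some $n$ and almost all $i$, the group $G_i^{(n)}$ centralizes every abelian normal subgroup of every $\bar H$.}

An element $b$ of an abelian normal subgroup lies in $B=Z(C_{\bar H}(b^{\bar H}))$, which is a uniformly definable abelian normal subgroup. By Lemma \ref{L:PI}(2), it suffices to bound the ranks of these groups $B$. Let $q$ be a prime dividing $|B|$ and put $A=\{a\in B:a^q=1\}$. Note that $q\ne p$, as $O_p(\bar H)=1$. By Clifford's Theorem,
$$
V=\bigoplus_{\kappa\in\K}V_\kappa, \qquad V_\kappa=C_V(\kappa)\ne0,
$$
where $\K$ is an $H$-orbit of hyperplanes of $A$ with trivial intersection. The elements of $A\setminus\kappa$ fix no non-zero vector of $V_\kappa$. The rank of $A$ is at most $|\K|$, so we only have to bound $|\K|$.

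Suppose first that $|\K|\le q$, and fix $\kappa\in\K$. A vector space over $\F_q$ is not covered by fewer than $q$ proper subspaces. So some $a\in\kappa$ lies in no other member of $\K$. We have $[W,a]\cap V=[V,a]$, since $1+a+\cdots+a^{q-1}$ annihilates $[W,a]$ and its kernel on $V$ is $[V,a]$. The same holds for the conjugates of $a$. Thus, for $v\in V$ and $x\in H$, the component of $v$ in $V_{\kappa^x}$ is non-zero if and only if $v\notin[W,a^x]$. As $v$ varies, this defines the preimage in $H$ of an arbitrary subset of $\K$, and in particular the stabilizer of $\kappa$. So $\K$ is uniformly interpretable and all its subsets are uniformly definable. Corollary \ref{C:Frames}(1) bounds $|\K|$.

Suppose now that $|\K|>q$. Let $B_*$ be the stabilizer in $B$ of a non-zero vector in an irreducible $B$-submodule of $V$. Then $B/B_*$ is cyclic, $A\cap B_*\in\K$, and the conjugates of $B_*$ have trivial intersection. Let $\chi$ be the natural map from $A$ onto the group $C=AB_*/B_*$ of order $q$, and let $\Omega$ be its orbit. The kernels of the elements of $\Omega$ are the members of $\K$.

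We check that $A$ is uniformly definable. Choose $q$ distinct elements of $\Omega$. The expected number of pairs among them which agree on a random element of $A$ is $(q-1)/2$. So they take more than $q/2$ values on some $a\in A$, and then every element of $C$ is a product of two such values. Hence $AB_*=a^Ha^HB_*$ is uniformly definable, and so is $A$, which is the intersection of the conjugates of $AB_*$.

Let $X\subseteq\Omega$ be linearly independent. Choose $v=\sum_{\omega\in X}v_\omega$ with $0\ne v_\omega\in V_{\ker\omega}$, and choose $a_0\in A$ on which all the elements of $X$ take the same non-trivial value $c_0$. For $a\in A$, the stabilizer in $A$ of $[v,a]$ is the intersection of the kernels of those $\omega\in X$ which are non-trivial on $a$. Therefore
$$
X=\{\omega\in\Omega \,:\, \omega(a_0)=c_0 \text{ and } \ker\omega=C_A([v,a]) \text{ for some } a\in A\}.
$$
Corollary \ref{C:Frames}(2) now bounds $|\Omega|$, and hence $|\K|$. This completes Step 1.

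\smallskip
{\em Step 2.} Put $\Gamma=G^{(n)}$, let $\bar\Gamma$ be the image of $\Gamma_i$ in $\bar H$, and let $F$ be the Fitting subgroup of $\bar\Gamma$. By Step 1 and Lemma \ref{L:Class2}, the group $F$ has class at most two, $Z=Z(F)$ is central in $\bar\Gamma$, and $F/Z$ has squarefree exponent. So $F$ is uniformly definable: it consists of the $x\in\bar\Gamma$ such that $[x_1,x_2,x_3]=1$ for all $\bar H$-conjugates $x_1,x_2,x_3$ of $x$.

Let $V_0$ be a homogeneous component of $V$ for $Z$, and put $Z_0=C_Z(V_0)$. Then $V_0$ is $\bar\Gamma$-invariant, $Z/Z_0$ is cyclic, and $Z_0$ is the stabilizer in $Z$ of each non-zero vector of $V_0$. Put $E=F/Z_0$ and $M=E/Z(E)$. These groups are uniformly interpretable. Commutation induces a non-degenerate $\bar\Gamma$-invariant alternating form on $M$ with values in $Z/Z_0$. Its maximal isotropic subgroups are the images of the maximal abelian subgroups of $E$.

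Let $L$ be a maximal abelian subgroup of $E$, and let $v$ be a non-zero vector in an irreducible $L$-submodule of $V_0$. Then $L=C_L(v)\langle b\rangle$ for some $b\in L$. The stabilizer $C_E(v)$ is abelian, because its derived subgroup lies in $Z/Z_0$ and fixes $v$. So $b$ and $C_E(v)\cap C_E(b)$ generate an abelian group containing $L$, which must be $L$. Since $L=C_E(L)$, it follows that $L$ is uniformly definable from $v$ and $b$.

By Lemma \ref{L:Symplectic}, each Sylow subgroup $A$ of $M$ is uniformly definable, and so are its linearly independent subsets. For a non-zero $e\in A$, the map $\chi=[\,\cdot\,,e]$ sends $A$ onto a group of prime order, and the form identifies the $\Gamma_i$-orbit of $\chi$ with that of $e$. Corollary \ref{C:Frames}(2) gives a normal subgroup $K$ of finite index of $\Gamma$ such that almost every $K_i$ fixes all these vectors $e$. So $K_i$ acts trivially on $M$, for all choices of $y$, $V$ and $V_0$. We may assume that $K$ is normal in $G$.

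Let $\bar K$ be the image of $K_i$ in $\bar H$. Then $[F,\bar K,F]\le Z_0$ for every $V_0$. The groups $Z_0$ have trivial intersection, so $[F,\bar K]\le Z$. As $Z$ is central in $\bar\Gamma$, the Three Subgroups Lemma shows that $\bar K'$ centralizes $F$. Since $\bar\Gamma$ is solvable, $C_{\bar\Gamma}(F)=Z$, and so $\bar K^{(2)}=1$. Hence $N=K^{(2)}$ is as required.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem 1]
Let $N$ be given by Proposition \ref{P:Main}. By Fact \ref{F:Verbal}, the subgroup $N'$ has finite index in $G$, and $G_i/N_i'\cong G/N'$ for almost all $i$. As $N_i$ is nilpotent and normal, we have $N_i'\le\Phi(N_i)\le\Phi(G_i)$. So $\Phi(G_i)$ has index at most $m=[G:N']$, and $G_i$ is generated by $d$ elements. Every prime dividing $|N_i|$ divides $|N_i/N_i'|=|N/N'|$. This proves (1).

For (2), let $\pi$ be the set of primes dividing $|N/N'|$. Fix $p\in\pi$ and write $N_i=P_i\times Q_i$, where $P_i$ is the Sylow $p$-subgroup. These groups are generated by boundedly many elements, since $N_i/N_i'$ has bounded order. So $N_i$ contains tuples $\bar a,\bar b$ of bounded length which centralize each other, and whose images generate the $p$-part and the $p'$-part of $N_i/N_i'$ respectively. This is a first-order property, so there are such tuples in $N$. We fix them.

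For almost all $i$, nilpotency gives $P_i\le\langle\bar a\rangle$ and $Q_i\le\langle\bar b\rangle$. Therefore
$$
P_i\le C_{N_i}(\bar b)\le P_i\times Z(Q_i),
$$
and the commutators of $C_{N_i}(\bar b)$ are those of $P_i$. Every element of $P_i'$ is a product of boundedly many commutators, for instance by \cite{NikSeg1}. So a formula with parameters in $G$ defines $P_i'$ for almost all $i$. Let $D_p$ be the subgroup of $G$ that it defines. Then $D_p\equiv\prod_\U P_i'$, and $N'=\prod_{p\in\pi}D_p$ by \L o\'s's Theorem. Each $D_p$ is a quotient of the finitely generated group $N'$, which finishes the proof.
\end{proof}

At least one of the groups $D_p$ is infinite, and so we obtain:

\begin{cor}\label{C:Reduction}
A finitely generated pseudofinite group exists if and only if, for some prime $p$, an infinite finitely generated group is elementarily equivalent to an ultraproduct of finite $p$-groups.
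\end{cor}

We end with two corollaries that also restrict the remaining case. The first contains Theorem 1 of \cite{Pal}.

\begin{cor}\label{C:Rank}
Suppose that an infinite finitely generated group $G$ is elementarily equivalent to an ultraproduct $\prod_\U G_i$ of finite groups. Then there is a prime $p$ such that, for every $r$, almost every $G_i$ has an abelian normal $p$-subgroup of rank greater than $r$.
\end{cor}

\begin{proof}
Suppose not. By Theorem 1, only finitely many primes need to be considered, so the abelian normal subgroups of almost all $G_i$ have bounded rank. Let $N$ be as in Proposition \ref{P:Main}, and apply Lemma \ref{L:PI}(2) to $\Gamma=N$ and the modules $Z(C_{G_i}(b^{G_i}))$. For some $n$, almost every $N_i^{(n)}$ centralizes all the abelian normal subgroups of $G_i$. By Lemma \ref{L:Class2}, it has class at most two. Thus $N$ is solvable, contradicting Fact \ref{F:Verbal}.
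\end{proof}

\begin{cor}\label{C:Mc}
A finitely generated pseudofinite group has infinitely many finite conjugacy classes, and it is not an $\widetilde{\mathfrak M}_c$-group.
\end{cor}

\begin{proof}
Let $N$ be as in Proposition \ref{P:Main}. It is not nilpotent, by Fact \ref{F:Verbal}, but almost every $N_i$ is. So the terms $Z_k(N)$ of its upper central series increase strictly, by \L o\'s's Theorem. If $Z(N)$ is infinite, the first assertion is clear. Otherwise every $Z_k(N)$ is a finite normal subgroup of $G$, since commutation with the generators of $N$ embeds $Z_{k+1}(N)/Z_k(N)$ into a finite power of $Z_k(N)/Z_{k-1}(N)$. The first assertion follows again.

If $G$ were an $\widetilde{\mathfrak M}_c$-group, then $\phi_s(G)$ would be solvable by \cite[Theorem 3.3 and Section 2.3]{HemKar}. It contains $N$, so this contradicts Fact \ref{F:Verbal}.
\end{proof}

\end{document}
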